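\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}

\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[Smooth orbital varieties from even gradings]{Smooth orbital varieties in classical Lie algebras from even gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fresse and Melnikov proved that each nilpotent orbit of a classical Lie algebra contains a smooth orbital variety, and that each Springer fiber of a classical group has a smooth component which is stable under the centralizer. We give a short proof of their theorem. A small shift of the Dynkin grading of a nilpotent element $x$ produces an even grading, and hence a parabolic subgroup $Q$. The orbital variety is the single orbit $Q\cdot x$, and the component is the inverse image of a closed orbit of the centralizer in $G/Q$. The proof needs no tableaux, no classification of components, and no induction.
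\end{abstract}

\maketitle

\section{Introduction}

\subsection{Springer fibers, orbital varieties, and two questions}

Throughout, $\mathbb{K}$ is an algebraically closed field of characteristic zero, $G$ is a connected reductive $\mathbb{K}$-group, and $\mathfrak{g}=\Lie G$. Choose a Borel subgroup $B$, write $\mathfrak{n}$ for the nilradical of $\Lie B$, and put $\mathcal{B}=G/B$. A nilpotent element $x\in\mathfrak{g}$ has an adjoint orbit $\mathcal{O}_x=G\cdot x$, a centralizer $Z_G(x)$, and a Springer fiber
\[
\mathcal{B}_x=\{gB\in\mathcal{B}:g^{-1}\cdot x\in\mathfrak{n}\},
\]
on which $Z_G(x)$ acts. An orbital variety of $\mathcal{O}_x$ is an irreducible component of $\mathcal{O}_x\cap\mathfrak{n}$. All varieties carry their reduced structure. By the dimension formulas of Steinberg and Spaltenstein \cite{Steinberg, Spaltenstein.Topology} (see also \cite[\S10]{Jantzen}),
\begin{equation}
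\label{dimension}
\dim(\mathcal{O}_x\cap\mathfrak{n})=\tfrac12\dim\mathcal{O}_x,
\qquad
\dim\mathcal{B}_x=\dim\mathcal{B}-\tfrac12\dim\mathcal{O}_x.
\end{equation}

Components of either kind can be singular, and Fresse and Melnikov \cite{FM} asked whether $\mathcal{B}_x$ and $\mathcal{O}_x\cap\mathfrak{n}$ always have at least one smooth component. Spaltenstein had shown that this holds in type A and had observed that it fails in type $\mathrm{G}_2$ \cite[\S II.5, \S II.11.4]{Spaltenstein}.

\subsection{Main result}

Both questions were settled for the classical groups in \cite[Theorem 1]{FM}. The purpose of this note is to give a simpler proof of that result.

\begin{theorem}[Fresse--Melnikov]
\label{T1}
Suppose that $G$ is $\mathrm{SL}_n(\mathbb{K})$, $\mathrm{SO}_n(\mathbb{K})$ or $\mathrm{Sp}_{2n}(\mathbb{K})$, and let $x\in\mathfrak{g}$ be any nilpotent element.
\begin{itemize}
\item[\rm (a)] Some orbital variety of $\mathcal{O}_x$ is smooth.
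\item[\rm (b)] Some irreducible component of $\mathcal{B}_x$ is smooth and $Z_G(x)$-stable.
\end{itemize}
\end{theorem}

The proof occupies Sections \ref{section-2}--\ref{section-4}. It also shows that the orbital variety in (a) can be taken homogeneous under a parabolic subgroup. The only results on nilpotent orbits that it uses are (\ref{dimension}) and the standard facts on $\mathfrak{sl}_2$-triples recalled in Section \ref{section-2.1}, all of which hold for every reductive group.

\subsection{Relation to earlier work}

For the orthogonal and symplectic groups, the argument of \cite{FM} builds a smooth component of a type A Springer fiber, by an induction on concatenations of domino tableaux. It then takes the fixed points of an involution, and appeals to van Leeuwen's classification \cite{van-Leeuwen} to control irreducibility. We know of no other proof in the literature. None of these steps is needed here. What is new is the argument, and we do not claim that the components obtained differ from those of \cite{FM} (see Example \ref{E1}).

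Several of our ingredients have earlier sources. For even $x$, our construction can be run with no shift, and it is then the classical polarization by the Jacobson--Morozov parabolic subgroup. Adding to the neutral element of an $\mathfrak{sl}_2$-triple a semisimple element that centralizes the triple is a familiar device in the study of good gradings \cite{Elashvili-Kac, Brundan-Goodwin} and of degenerate Whittaker models \cite{MW, GGS}. The pairing in Lemma \ref{L1} is standard in that setting. Passing between $\mathcal{B}_x$ and $\mathcal{O}_x\cap\mathfrak{n}$ through $G$ goes back to \cite{Spaltenstein.Topology}. In type A, components have been obtained by sweeping out a flag variety with subgroups of the centralizer \cite{Barchini-Zierau, Graham-Zierau}. Finally, Wen and Wen \cite{Wen-Wen} recently proved, through an analysis of partitions, that certain analogues of Springer fibers in partial flag varieties of types B, C, D are smooth. We do not use their result.

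\subsection{Organization of the paper}

Section \ref{section-2} proves a criterion valid for any reductive group. It asks for one semisimple element $t$ with three properties. We write down $t$ for $\mathrm{SL}_n(\mathbb{K})$ in Section \ref{section-3}, and for the other classical groups in Section \ref{section-4}. Section \ref{section-5} contains two examples, which play no part in the proof.

\section{Shifting procedure}
\label{section-2}

In this section $G$ is any connected reductive group, $x\in\mathfrak{g}$ is nilpotent, and $Z=Z_G(x)$.

\subsection{Review on gradings and $\mathfrak{sl}_2$-triples}
\label{section-2.1}

Let $s\in\mathfrak{g}$ be a semisimple element such that $\ad s$ has integer eigenvalues, and let $\mathfrak{g}_i$ be the $i$-eigenspace. Then $\bigoplus_{i\geq0}\mathfrak{g}_i$ is a parabolic subalgebra with nilradical $\bigoplus_{i>0}\mathfrak{g}_i$. Its normalizer in $G$ is the corresponding parabolic subgroup, which we call the parabolic subgroup \emph{attached to} $s$. It is connected and contains the centralizer of $s$. Recall also that, in characteristic zero, an inclusion between connected closed subgroups can be checked on Lie algebras.

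By the Jacobson--Morozov theorem, there are $h,y\in\mathfrak{g}$ with $[h,x]=2x$, $[h,y]=-2y$ and $[x,y]=h$ (take $h=y=0$ if $x=0$). The element $h$ is semisimple and $\ad h$ has integer eigenvalues. The centralizer $R$ of $\{x,h,y\}$ in $G$ is reductive, possibly disconnected, and
\begin{equation}
\label{Levi}
Z=RU,
\end{equation}
where $U$ is a connected unipotent group whose Lie algebra lies in the sum of the eigenspaces of $\ad h$ with eigenvalue $\geq1$. See \cite[Chapter 3]{Collingwood-McGovern} or \cite[\S3]{Jantzen}. We write $R^0$ for the identity component of $R$.

\subsection{A criterion for smoothness}

Assume that we are given a semisimple element $t\in\Lie R$ such that:
\begin{itemize}
\item[(A)] the eigenvalues of $\ad(h+t)$ on $\mathfrak{g}$ are even integers;
\item[(B)] the eigenvalues of $\ad t$ on $\mathfrak{g}$ lie in $\{0,\pm1,\pm2\}$;
\item[(C)] $R=R^0Z_R(t)$, where $Z_R(t)$ is the centralizer of $t$ in $R$.
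\end{itemize}
Since $h$ and $t$ commute, $s=h+t$ is semisimple. Let $\mathfrak{g}=\bigoplus_{i\in2\mathbb{Z}}\mathfrak{g}_i$ be the grading by $\ad s$, and note that $x\in\mathfrak{g}_2$. Let $Q$ be the parabolic subgroup attached to $s$. As all Borel subgroups are conjugate, we may assume that $B\subset Q$. Let $\pi:G/B\to G/Q$ be the projection, and let $Y=ZQ/Q$ be the $Z$-orbit of the base point of $G/Q$.

\begin{proposition}
\label{P1}
Under the assumptions {\rm (A)--(C)}:
\begin{itemize}
\item[\rm (a)] $Q\cdot x$ is a smooth orbital variety of $\mathcal{O}_x$;
\item[\rm (b)] $\pi^{-1}(Y)$ is a smooth, $Z$-stable irreducible component of $\mathcal{B}_x$.
\end{itemize}
\end{proposition}

The proof rests on two lemmas.

\begin{lemma}
\label{L1}
$\dim Q\cdot x=\frac12\dim\mathcal{O}_x$.
\end{lemma}

\begin{proof}
Let $r_i$ be the rank of $\ad x:\mathfrak{g}_i\to\mathfrak{g}_{i+2}$. Computing tangent spaces at $x$ gives $\dim\mathcal{O}_x=\sum_ir_i$ and $\dim Q\cdot x=\sum_{i\geq0}r_i$. A nondegenerate invariant symmetric form $\kappa$ on $\mathfrak{g}$ puts $\mathfrak{g}_{i+2}$ in duality with $\mathfrak{g}_{-i-2}$. Thus $r_i$ is the rank of the pairing
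\[
\mathfrak{g}_i\times\mathfrak{g}_{-i-2}\to\mathbb{K},\qquad (a,b)\mapsto\kappa([x,a],b).
\]
Since $\kappa([x,a],b)=-\kappa([x,b],a)$, we get $r_i=r_{-i-2}$. The map $i\mapsto-i-2$ exchanges the nonnegative even integers with the negative ones, so the lemma follows from (A).
\end{proof}

\begin{lemma}
\label{L2}
The orbit $Y$ is irreducible and closed in $G/Q$.
\end{lemma}

\begin{proof}
Consider a common eigenvector of $\ad h$ and $\ad t$ whose $h$-eigenvalue is $\geq1$. Its $s$-eigenvalue is $\geq-1$ by (B), hence $\geq0$ by (A). Therefore $\Lie U\subset\Lie Q$, and $U\subset Q$. The group $Z_R(t)$ centralizes $s$, so it lies in $Q$ too. By (\ref{Levi}) and (C), we obtain $ZQ=R^0Q$.

Let $P$ be the parabolic subgroup of $R^0$ attached to $t$. As $\ad s$ and $\ad t$ agree on $\Lie R$, we have $\Lie P\subset\Lie Q$, so $P\subset Q$. Hence $Y=R^0Q/Q$ is the image of the irreducible projective variety $R^0/P$.
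\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Put $X=Q\cdot x$ and $\mathcal{K}=\pi^{-1}(Y)=ZQ/B$. The map $p:G\to\mathcal{O}_x$, $g\mapsto g^{-1}\cdot x$, is open and surjective, its fibers are cosets of $Z$, and
\[
p^{-1}(X)=ZQ.
\]

(a) Being an orbit of a connected group, $X$ is smooth and irreducible. The element $x\in\mathfrak{g}_2$ lies in the nilradical of $\Lie Q$, which is $Q$-stable and contained in $\mathfrak{n}$. So $X\subset\mathcal{O}_x\cap\mathfrak{n}$. By Lemma \ref{L2}, the set $ZQ$ is closed in $G$. Since $p$ is open and surjective, $X$ is closed in $\mathcal{O}_x$. By Lemma \ref{L1} and (\ref{dimension}), $X$ has the same dimension as $\mathcal{O}_x\cap\mathfrak{n}$, so it is an irreducible component.

(b) The orbit $Y$ is smooth, and it is irreducible and closed by Lemma \ref{L2}. The map $\pi$ is a $G$-equivariant locally trivial fibration with smooth irreducible fiber $Q/B$. Hence $\mathcal{K}$ is smooth, irreducible, closed and $Z$-stable. For $g\in ZQ$ we have $g^{-1}\cdot x\in X\subset\mathfrak{n}$, so $\mathcal{K}\subset\mathcal{B}_x$. Finally, by Lemma \ref{L1},
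\[
\dim\mathcal{K}=\dim ZQ-\dim B=\dim Z+\dim X-\dim B=\dim\mathcal{B}-\tfrac12\dim\mathcal{O}_x,
\]
where the last step uses $\dim Z=\dim G-\dim\mathcal{O}_x$. This equals $\dim\mathcal{B}_x$ by (\ref{dimension}), so $\mathcal{K}$ is an irreducible component of $\mathcal{B}_x$.
\end{proof}

\section{Proof of Theorem \ref{T1} for the special linear groups}
\label{section-3}

By Proposition \ref{P1}, it only remains to find an element $t$ satisfying (A)--(C) in each classical case. We begin with notation common to all of them.

Let $V$ be the natural module of the classical group $G$. The triple $(x,h,y)$ makes $V$ an $\mathfrak{sl}_2$-module, so that
\begin{equation}
\label{isotypic}
V=\bigoplus_{d\geq1}S_d\otimes M_d,
\end{equation}
where $S_d$ is the simple module of dimension $d$ and $M_d$ is a multiplicity space. The eigenvalues of $h$ on $S_d$ are integers congruent to $d-1$ modulo $2$. By Schur's lemma, the endomorphisms of $V$ commuting with the triple are those of the form $\bigoplus_d\mathrm{id}\otimes a_d$ with $a_d\in\mathrm{End}(M_d)$. Since $\mathfrak{g}\subset\mathrm{End}(V)$, we have, for every semisimple $a\in\mathfrak{g}$:
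\begin{equation}
\label{differences}
\mbox{each eigenvalue of $\ad a$ is a difference of two eigenvalues of $a$ on $V$.}
\end{equation}

Now let $G=\mathrm{SL}(V)$. Let $t_0$ act on $S_d\otimes M_d$ by $1$ for $d$ even and by $0$ for $d$ odd. Put $t=t_0-c\,\mathrm{id}$, where the scalar $c$ is chosen so that $t$ has trace zero. Then $t\in\Lie R$ is semisimple. The eigenvalues of $h+t$ on $V$ lie in $-c+2\mathbb{Z}$, and those of $t$ lie in $\{-c,1-c\}$. So (A) and (B) follow from (\ref{differences}). Condition (C) holds because all of $R$ commutes with $t$.
\qed

\section{Proof of Theorem \ref{T1} for the orthogonal and symplectic groups}
\label{section-4}

Let $G$ be $\mathrm{SO}(V)$ or $\mathrm{Sp}(V)$, defined by a nondegenerate form $\omega$. Let $D$ be the set of even positive integers in the orthogonal case, and the set of odd positive integers in the symplectic case.

The module $S_d$ carries a nondegenerate invariant bilinear form $\beta_d$, unique up to a scalar, which is symmetric for odd $d$ and alternating for even $d$. By Schur's lemma, the sum (\ref{isotypic}) is therefore orthogonal, and $\omega=\bigoplus_d\beta_d\otimes\omega_d$ for nondegenerate forms $\omega_d$ on $M_d$. Comparing signs, we see that $\omega_d$ is alternating for $d\in D$ and symmetric for $d\notin D$. Consequently
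\[
R=R'\times R'',\qquad\mbox{with}\quad R'=\prod_{d\in D}\mathrm{Sp}(M_d)\quad\mbox{and}\quad R''=G\cap\prod_{d\notin D}\mathrm{O}(M_d).
\]

For each $d\in D$, write $M_d=M_d^+\oplus M_d^-$ as a sum of two Lagrangian subspaces. Define a semisimple element $t\in\Lie R'$ by
\[
t=\begin{cases}
\pm1&\mbox{on $S_d\otimes M_d^\pm$, for $d\in D$,}\\
0&\mbox{on $S_d\otimes M_d$, for $d\notin D$.}
\end{cases}
\]
The eigenvalues of $h+t$ on $S_d\otimes M_d$ have the parity of $d$ if $d\in D$, and that of $d-1$ if $d\notin D$. Thus they are all even in the orthogonal case and all odd in the symplectic case. In view of (\ref{differences}), this gives (A). The eigenvalues of $t$ on $V$ lie in $\{0,\pm1\}$, which gives (B). Condition (C) holds because $R'$ is connected and $R''$ commutes with $t$. This completes the proof of Theorem \ref{T1}.
\qed

\begin{remark}
Here $R'\cap Q$ is the stabilizer of the subspaces $M_d^+$, and $R''\subset Q$. So $Y$ is the product of the Lagrangian Grassmannians of the spaces $M_d$, $d\in D$. The component $\pi^{-1}(Y)$ is a locally trivial bundle over this product, with the flag variety $Q/B$ as fiber. In type A, $Y$ is a point.
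\end{remark}

\section{Two examples}
\label{section-5}

\begin{example}
\label{E1}
Take $G=\mathrm{Sp}_6(\mathbb{K})$ and $x$ of Jordan type $(2,2,1,1)$. Then $M_1$ and $M_2$ have dimension $2$, and $s$ has eigenvalues $\pm1$ on $V$, each with multiplicity $3$. Hence $Q$ is the stabilizer of a Lagrangian subspace, and the nilradical of $\Lie Q$ is the space of symmetric $3\times3$ matrices. The orbital variety $Q\cdot x$ consists of the matrices of rank exactly $2$. The orbit $Y\cong\mathbb{P}^1$ consists of the Lagrangian subspaces $L$ with $\mathrm{Im}\,x\subset L\subset\ker x$, and $\pi^{-1}(Y)$ is the component called $Z_1$ in \cite[\S6]{FM}.
\end{example}

\begin{example}
Let $G$ be of type $\mathrm{G}_2$, and let $\alpha$ and $\gamma$ be orthogonal roots, with $\alpha$ short and $\gamma$ long. The two corresponding copies of $\mathfrak{sl}_2$ commute, and
\[
\mathfrak{g}=\mathfrak{sl}_2^{\alpha}\oplus\mathfrak{sl}_2^{\gamma}\oplus(S_4\otimes S_2).
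\]
If $x$ is a root vector for $\alpha$, then $h=\alpha^\vee$ and $t=\gamma^\vee$ satisfy (A) and (B). Condition (C) holds as well, since $Z_G(x)$ is connected \cite[\S8.4]{Collingwood-McGovern}. So the orbit $\widetilde{A}_1$ has a smooth orbital variety, a fact proved in \cite[\S2.3]{FM} by a matrix computation. If the roles of $\alpha$ and $\gamma$ are exchanged, then $\ad t$ has the eigenvalue $3$ and (B) fails. In that case $x$ lies in the minimal orbit, which is Spaltenstein's counterexample.
\end{example}

\begin{thebibliography}{99}

\bibitem{Barchini-Zierau}
L. Barchini and R. Zierau, \emph{Certain components of Springer fibers and associated cycles for discrete series of $SU(p,q)$}, Represent. Theory \textbf{12} (2008), 403--434.

\bibitem{Brundan-Goodwin}
J. Brundan and S. M. Goodwin, \emph{Good grading polytopes}, Proc. London Math. Soc. (3) \textbf{94} (2007), 155--180.

\bibitem{Collingwood-McGovern}
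D. H. Collingwood and W. M. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, New York, 1993.

\bibitem{Elashvili-Kac}
A. G. Elashvili and V. G. Kac, \emph{Classification of good gradings of simple Lie algebras}, in: Lie groups and invariant theory, Amer. Math. Soc. Transl. Ser. 2, vol. 213, 2005, 85--104.

\bibitem{FM}
L. Fresse and A. Melnikov, \emph{On the existence of smooth orbital varieties in simple Lie algebras}, J. London Math. Soc. (2) \textbf{101} (2020), 960--983. Numbering refers to arXiv:1810.12408v1.

\bibitem{GGS}
R. Gomez, D. Gourevitch and S. Sahi, \emph{Generalized and degenerate Whittaker models}, Compos. Math. \textbf{153} (2017), 223--256.

\bibitem{Graham-Zierau}
W. Graham and R. Zierau, \emph{Smooth components of Springer fibers}, Ann. Inst. Fourier \textbf{61} (2011), 2139--2182.

\bibitem{Jantzen}
J. C. Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie theory, Progr. Math., vol. 228, Birkh\"auser, Boston, 2004, 1--211.

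\bibitem{van-Leeuwen}
M. A. A. van Leeuwen, \emph{A Robinson--Schensted algorithm in the geometry of flags for classical groups}, Ph.D. thesis, Utrecht, 1989.

\bibitem{MW}
C. M{\oe}glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. \textbf{196} (1987), 427--452.

\bibitem{Spaltenstein.Topology}
N. Spaltenstein, \emph{On the fixed point set of a unipotent element on the variety of Borel subgroups}, Topology \textbf{16} (1977), 203--204.

\bibitem{Spaltenstein}
N. Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math., vol. 946, Springer, Berlin, 1982.

\bibitem{Steinberg}
R. Steinberg, \emph{On the desingularization of the unipotent variety}, Invent. Math. \textbf{36} (1976), 209--224.

\bibitem{Wen-Wen}
X. Wen and Y. Wen, \emph{Spaltenstein varieties associated with pseudo-polarizations}, preprint, 2026, arXiv:2602.08637.

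\end{thebibliography}

\end{document}
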